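\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Critical points and the weak fundamental theorem of algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03F65, 12D10}


\begin{abstract}
Lubarsky and Richman proved, constructively and without countable choice,
that it is impossible for a nonconstant monic complex polynomial to have no
roots. We give a short proof by induction on the degree: split the
derivative, step downhill from the lowest critical point, and apply Newton's
method with a fixed damping factor. The proof needs neither the spectrum of a
polynomial nor the Euclidean algorithm, and it assumes no other form of the
fundamental theorem of algebra. From it we derive the existence of
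approximate factorizations, and the further result of Lubarsky and Richman
that the zero set is quasifinite and quasilocated, with quasidistance equal
to the distance to the spectrum.
\end{abstract}

\maketitle

\section{Weak existence}

Say that a proposition $P$ holds \textbf{weakly} if $\lnot P$ leads to a
contradiction. Say that a monic polynomial \textbf{splits} if it is equal to
$(X-r_{1})\cdots (X-r_{n})$ for some complex numbers $r_{1},\ldots ,r_{n}$.
Our logic is intuitionistic, we do not assume countable choice, and our real
numbers are Dedekind reals, that is, located cuts in the rationals.

In this setting a polynomial need not split. Monic polynomials over the
Cauchy reals have complex roots \cite{Wim}, but there is a sheaf model in
which not every polynomial $X^{2}-a$ has a root, see \cite{FH} and
\cite{Lub}. What survives is the weak fundamental theorem of algebra of
Lubarsky and Richman \cite[Theorem 4.5]{LR}: each nonconstant monic polynomial
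$f$ weakly has a root. Their proof starts from Richman's theory of the
spectrum \cite{FTA}, which supplies approximate factorizations of $f$ and
shows that the roots of any two good ones can be matched. With this they split
separable polynomials. They reduce to the separable case by a Bezout equation
for $f$ and $f^{\prime }$, obtained by closing a finite set of polynomials
under pseudodivision. We will replace all of that, including the appeal to
\cite{FTA}, by two elementary estimates.

We keep their logical device. If $P$ holds weakly, then we may assume $P$
while deriving a contradiction, because the derivation establishes $\lnot P$.
For the same reason we may assume $P$ while proving that something else holds
weakly. This can be done any finite number of times, and it is what the words
``we may assume'' will mean. Now $P\vee \lnot P$ holds weakly for each $P$.
Taking $P$ to be $|z|>0$, or $x<y$, we see that for each complex number $z$,
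and each pair of real numbers $x$ and $y$, the two disjunctions
\begin{equation}
z=0\ \text{ or }\ |z|>0,\qquad \qquad x\leq y\ \text{ or }\ y\leq x
\label{cases}
\end{equation}
hold weakly.

Let $B_{r}(z)$ be the open disc with center $z$ and radius $r$, and let
$\Vert f\Vert $ be the sum of the absolute values of the coefficients of $f$.
If $f$ is monic of degree $n\geq 1$, and $m\geq 0$, then
\begin{equation}
|f(z)|\leq m\quad \text{implies}\quad |z|\leq \Vert f\Vert +m.
\label{bound}
\end{equation}
Indeed, if $|z|>\Vert f\Vert +m$, then
$|f(z)|\geq |z|^{n-1}\left( |z|-\Vert f\Vert +1\right) >m$.

\section{Making a polynomial smaller}

The first estimate is the classical lemma of d'Alembert and Argand, see
\cite{Rem}. It calls for a complex number $\zeta $ with $\zeta ^{k}=i$, such
as $e^{\pi i/2k}$. One can also get $\zeta $ from square roots, in the spirit
of \cite{Lit}. Write $k=2^{s}\ell $ with $\ell $ odd, start with whichever of
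$\pm i$ has $\ell $-th power $i$, and apply $s$ times the map
$w\mapsto (1+w)/|1+w|$, which extracts square roots on the closed right half
of the unit circle.

\begin{lemma}
\label{Lemma step}Let $f$ be a monic polynomial of degree $n\geq 1$. If
$|f(c)|>0$, then weakly there exists $z_{0}$ such that $|f(z_{0})|<|f(c)|$.
\end{lemma}

\begin{proof}
Write
\begin{equation*}
f(c+X)/f(c)=1+b_{1}X+\cdots +b_{n}X^{n}
\end{equation*}
and note that $b_{n}$ is invertible. By (\ref{cases}) we may assume that each
$b_{j}$ is zero or invertible. Let $b_{k}$ be the first invertible one, and
let $\zeta ^{k}=i$. One of $b_{k}$, $ib_{k}$, $-b_{k}$, $-ib_{k}$ has negative
real part, so $\re (b_{k}u^{k})<0$ for some power $u$ of $\zeta $. For real
$x$ we have
\begin{equation*}
\left\vert f(c+xu)/f(c)\right\vert ^{2}=1+2\re (b_{k}u^{k})x^{k}+x^{k+1}p(x)
\end{equation*}
where $p$ is a real polynomial. This is less than $1$ for small $x>0$.
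\end{proof}

Classically one finishes by applying this lemma at a point where $|f|$ is
least. We have no such point. Nor can we take downhill steps forever, choosing
a direction each time, as that requires dependent choice. But once $|f|$ is
below its value at every critical point, the next step is given by a formula.

Using Newton's method to prove that roots exist is an old idea, see \cite{HS}
and \cite{Sma}, or \cite{AMV} for a recent version. The closest result to the
next lemma is Kalantari's \cite[Corollary 3.4]{Kal}, which says, classically,
that a certain damped Newton iteration converges to a root if it is started
below the least nonzero critical value of $|f|$. His proof uses accumulation
points. We use an explicit rate of convergence instead. Notice that the
conclusion of this lemma is not weak.

\begin{lemma}
\label{Lemma Newton}Let $f$ be a monic polynomial of degree $n\geq 2$ such
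that
\begin{equation*}
f^{\prime }=n(X-c_{1})\cdots (X-c_{n-1}).
\end{equation*}
If there is $z_{0}$ such that $|f(z_{0})|<|f(c_{j})|$ for all $j$, then $f$
has a root.
\end{lemma}

\begin{proof}
Take $m$ so that $|f(z_{0})|<m<|f(c_{j})|$ for all $j$, and let
$K=\{z:|f(z)|\leq m\}$. By continuity there is $\rho >0$ such that each disc
$B_{\rho }(c_{j})$ is disjoint from $K$. So $|f^{\prime }|\geq \lambda $ on
$K$, where $\lambda =n\rho ^{n-1}>0$. As $K$ is bounded, by (\ref{bound}),
expanding $f(z+h)$ in powers of $h$ gives $M>0$ such that
\begin{equation*}
|f(z+h)-f(z)-f^{\prime }(z)h|\leq M|h|^{2}\qquad \text{if }z\in K\text{ and }
|h|\leq 1.
\end{equation*}
Let $t$ be the minimum of $1$, $\lambda /m$, and $\lambda ^{2}/(2Mm)$, and let
$\theta =1-t/2$. For $z\in K$ set
\begin{equation*}
N(z)=z+h\qquad \text{where}\qquad h=-t\,f(z)/f^{\prime }(z).
\end{equation*}
Then $|h|\leq t|f(z)|/\lambda \leq |f(z)|/m\leq 1$, so
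\begin{equation*}
|f(N(z))|\leq (1-t)|f(z)|+\frac{Mt^{2}m}{\lambda ^{2}}|f(z)|\leq \theta
|f(z)|.
\end{equation*}
Thus $N$ is a function from $K$ to $K$, and we can define $z_{k+1}=N(z_{k})$
by recursion, with no appeal to choice. We get $|f(z_{k})|\leq m\theta ^{k}$
and $|z_{k+1}-z_{k}|\leq \theta ^{k}$. As $0<\theta <1$, the sequence $z_{k}$
converges, and its limit is a root of $f$.
\end{proof}

\section{Weak splitting}

The two lemmas combine to give a root as soon as we know the critical points
and know which of them is lowest. Kalantari \cite{Kal} solves cubic equations
in just this way, finding the critical points by the quadratic formula. Our
observation is that, for the purpose of reaching a contradiction, the critical
points are supplied in every degree by induction, and comparing them costs
only finitely many instances of (\ref{cases}).

\begin{theorem}[Weak fundamental theorem of algebra]
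\label{Theorem WFTA}Each monic complex polynomial $f$ of degree $n\geq 1$
weakly splits. In particular, it is impossible for $f$ to have no roots.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\geq 2$, and
suppose that $f$ has no roots. By induction, applied to $f^{\prime }/n$, we
may assume that
\begin{equation*}
f^{\prime }=n(X-c_{1})\cdots (X-c_{n-1}).
\end{equation*}
By (\ref{cases}) we may assume, after renumbering, that
$|f(c_{1})|\leq |f(c_{j})|$ for all $j$, and also that $|f(c_{1})|>0$, because
$c_{1}$ is not a root. By Lemma \ref{Lemma step} we may assume that
$|f(z_{0})|<|f(c_{1})|$ for some $z_{0}$. Now Lemma \ref{Lemma Newton} gives a
root of $f$, a contradiction.

So $f$ weakly has a root. To show that $f$ weakly splits, we may therefore
assume that $f=(X-r)g$, where $g$ is monic of degree $n-1$. By induction we
may assume that $g$ splits, and then so does $f$.
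\end{proof}

\section{Distance to the zero set}

In \cite{LR} the weak fundamental theorem is used to measure distances to the
zero set $Z$ of a monic polynomial $f$ of degree $n\geq 1$. That takes a
further argument there, in which $f$ is factored according to the clusters in
its spectrum. Here we can read the result off from Theorem
\ref{Theorem WFTA}.

We recall the terms from \cite{LR}. The \textbf{quasidistance} $\delta (z,Z)$
is the largest of the lower bounds of $\{|z-y|:y\in Z\}$, and $Z$ is
\textbf{quasilocated} if this number exists for every $z$. An $n$-tuple
$q=(q_{1},\ldots ,q_{n})$ of complex numbers is an
$\varepsilon $\textbf{-quasiapproximation} to $Z$ if the discs
$B_{\varepsilon }(q_{j})$ cover $Z$ and each of them weakly contains a point
of $Z$. If there are such tuples, of one fixed length, for all
$\varepsilon >0$, then $Z$ is \textbf{quasifinite}.

Let $p_{q}=(X-q_{1})\cdots (X-q_{n})$ and $d_{q}(z)=\min_{j}|z-q_{j}|$. The
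\textbf{distance to the spectrum}, $d(z,\spec f)$, is the limit of $d_{q}(z)$
as $p_{q}$ tends to $f$, where the $q_{j}$ range over the Gaussian numbers
$\mathbf{Q}(i)$. We will not assume that this limit exists, or even that
$p_{q}$ can be made close to $f$. The latter fact, due to Richman \cite{FTA},
is the starting point in \cite{LR}. For us it is a consequence.

\begin{lemma}
\label{Lemma approximate}For each $\eta >0$ there is an $n$-tuple $q$ of
Gaussian numbers such that $\Vert f-p_{q}\Vert <\eta $.
\end{lemma}

\begin{proof}
The map $q\mapsto p_{q}$ is uniformly continuous on bounded sets. So a fine
enough grid is a finite set $F$ of Gaussian $n$-tuples with the following
property: if $|r_{j}|\leq \Vert f\Vert $ for $j=1,\ldots ,n$, then
$\Vert p_{r}-p_{q}\Vert <\eta /2$ for some $q\in F$. As $F$ is finite and
$\eta /2<\eta $, either $\Vert f-p_{q}\Vert <\eta $ for some $q\in F$, or
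$\Vert f-p_{q}\Vert >\eta /2$ for all $q\in F$. In the second case
(\ref{bound}) shows that $f$ does not split, contrary to Theorem
\ref{Theorem WFTA}.
\end{proof}

We can now prove all of \cite[Corollary 4.6]{LR}. The passage from
quasiapproximations to the quasidistance is the one in
\cite[Theorem 2.1]{LR}, and we include it.

\begin{corollary}
Let $Z$ be the zero set of a monic complex polynomial $f$ of degree
$n\geq 1$. Then $Z$ is quasifinite and quasilocated, and
$\delta (z,Z)=d(z,\spec f)$ for each complex number $z$. If $r$ is this common
value, and $\varepsilon >0$, then it is impossible for $f$ to have no roots in
$B_{r+\varepsilon }(z)$.
\end{corollary}

\begin{proof}
Let $R=\Vert f\Vert +1$ and $\varepsilon >0$. We claim that if
\begin{equation}
\Vert f-p_{q}\Vert <\min \left( 1,(\varepsilon /R)^{n}\right)  \label{close}
\end{equation}
then $q$ is an $\varepsilon $-quasiapproximation to $Z$. By (\ref{bound}), the
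roots of $f$ and of $p_{q}$ lie in the disc $|w|\leq R$, and on that disc
$|f(w)-p_{q}(w)|<\varepsilon ^{n}$. So if $y\in Z$, then
$\prod_{j}|y-q_{j}|<\varepsilon ^{n}$, whence $|y-q_{j}|<\varepsilon $ for
some $j$. Likewise $|f(q_{j})|<\varepsilon ^{n}$ for each $j$. To show that
$B_{\varepsilon }(q_{j})$ weakly contains a point of $Z$, we may assume that
$f=(X-r_{1})\cdots (X-r_{n})$, by Theorem \ref{Theorem WFTA}. Then
$\prod_{k}|q_{j}-r_{k}|<\varepsilon ^{n}$, so some $r_{k}$ is in
$B_{\varepsilon }(q_{j})$. That proves the claim, and Lemma
\ref{Lemma approximate} shows that $Z$ is quasifinite.

Fix $z$, let $L$ be the set of lower bounds of $\{|z-y|:y\in Z\}$, and let $q$
satisfy (\ref{close}). The discs $B_{\varepsilon }(q_{j})$ cover $Z$, so
$d_{q}(z)-\varepsilon \in L$. Moreover $d_{q}(z)+\varepsilon $ is an upper
bound for $L$. For if $b\in L$ and $b>d_{q}(z)+\varepsilon $, then some
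$B_{\varepsilon }(q_{j})$ is contained in $B_{b}(z)$, which is disjoint from
$Z$, contrary to the claim. Thus, for every $\varepsilon >0$, some element of
$L$ is within $2\varepsilon $ of an upper bound for $L$. So the rational
numbers that are less than some element of $L$ form a located cut, and
$r=\sup L$ exists.

If $y\in Z$, then $|z-y|$ is an upper bound for $L$, so $r\leq |z-y|$. Hence
$r\in L$, that is, $r=\delta (z,Z)$. We have also shown that
$|r-d_{q}(z)|\leq \varepsilon $ whenever (\ref{close}) holds, so
$r=d(z,\spec f)$. Finally, if $f$ had no roots in $B_{r+\varepsilon }(z)$,
then $r+\varepsilon $ would be in $L$, which is absurd.
\end{proof}

\end{document}
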